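\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spanning trees under rooted domination]{Spanning trees under rooted domination:\\ a proof of Lyons' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite graph $G$ dominates a finite graph $H$ if uniform roots of the two graphs can be coupled so that the rooted graph $H$ embeds in the rooted graph $G$. Lyons conjectured that the numbers of spanning trees then satisfy $\tau(G)^{1/|G|}\ge\tau(H)^{1/|H|}$. We prove this conjecture, determine all cases of equality, and extend the inequality to weighted graphs and to simplicial complexes. The proof divides $\log\tau(G)$ among the vertices in such a way that no vertex loses when the graph grows. The shares are built from Gram determinants of integer charges, which can also be read as correlation functions of the loop-erased partitioning at vanishing killing rate. Written in terms of the blocks of the partition, these correlations have an integrality property. Written in terms of the Green's kernel, they satisfy an exchange inequality.
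\end{abstract}

\maketitle

\section{\large{Intro: Spanning trees and rooted domination}}\label{intro}

Let $G=(V,E,w)$ be a finite connected graph with edge weights $w:E\to(0,\infty)$. Parallel edges are allowed and loops are not. We call $G$ \emph{unweighted} when $w\equiv1$. Write $|G|=|V|$, $w(F)=\prod_{e\in F}w(e)$ for $F\subseteq E$, and
$$\tau(G):=\sum_{T}w(T),$$
where $T$ runs over the spanning trees of $G$. Adding edges increases $\tau$. If vertices are added too, the natural quantity to compare is $\tau(G)^{1/|G|}$, and this can decrease, as one sees by attaching a long path to a triangle. Lyons~\cite{L17} studied the following order, in which the larger graph has to look larger from all of its vertices.

\begin{definition}[{\bf Rooted domination}]\label{dom}
Write $(H,y)\preccurlyeq(G,x)$ if there is an isomorphism of $H$ onto a subgraph of $G$ which sends $y$ to $x$ and sends each edge to an edge of at least the same weight. We call such a map an \emph{embedding}. We say that $G$ \emph{dominates} $H$, and write $G\succcurlyeq H$, if a uniform vertex $X$ of $G$ and a uniform vertex $Y$ of $H$ can be coupled so that $(H,Y)\preccurlyeq(G,X)$ almost surely.
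\end{definition}

He conjectured that, for finite connected unweighted graphs,
\begin{equation}\label{conj}
G\succcurlyeq H\quad\Longrightarrow\quad \tau(G)^{1/|G|}\ \ge\ \tau(H)^{1/|H|}.
\end{equation}
The aim of this paper is to prove~\eqref{conj}. The difficulty is that the embedding may depend on the root, so that the copies of $H$ need not cover $G$ evenly. For instance, $K_{3,n}\succcurlyeq K_{2,3}$ for all $n\ge3$, since every vertex of the first graph can play either role in the second. Yet every copy of $K_{2,3}$ uses at least two of the same three vertices.

\subsection{Killing rate and rooted forests.}
A related object is the \emph{loop-erased partitioning} of Avena, Gaudilli\`ere, Milanesi and Quattropani~\cite{AGMQ}. For $q>0$, this is the random partition $\Pi_q$ of $V$ with law
\begin{equation}\label{LEP}
\P(\Pi_q=\Pi)=\frac1{Z_G(q)}\prod_{B\in\Pi}q\,|B|\,\tau(B),\qquad Z_G(q)=\det(q+\Delta).
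\end{equation}
Here $\Delta$ is the nonnegative Laplacian of $G$, and $\tau(B)$ refers to the subgraph induced by $B$, with $\tau(B)=0$ if that subgraph is disconnected. The blocks are the trees of the rooted forest produced by Wilson's algorithm~\cite{W96} with killing rate $q$. The roots form a determinantal process with kernel $q(q+\Delta)^{-1}$, see~\cite{AG}.

Order $V$ uniformly at random, and let $A_x$ be the set of vertices preceding $x$. All vertices are roots with probability $q^{|G|}/Z_G(q)$, so the chain rule gives
\begin{equation}\label{massive}
\log Z_G(q)=\sum_{x\in V}\E\log\frac{q}{p_q(x,A_x)},
\end{equation}
where $p_q(x,A)$ is the probability that $x$ is a root given that all vertices of $A$ are. The ratio $q/p_q(x,A)$ is the effective conductance from $x$ to the union of $A$ and the cemetery, and it increases when the graph grows. Hence $G\succcurlyeq H$ implies $Z_G(q)^{1/|G|}\ge Z_H(q)^{1/|H|}$. This inequality is not new: it also follows from the operator monotonicity used in~\cite{L10,L17}.

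\subsection{The obstruction at vanishing killing.}
As $q\downarrow0$ we have $Z_G(q)\sim q\,|G|\,\tau(G)$. When $|G|>|H|$, the factors $q^{1/|G|}$ and $q^{1/|H|}$ make the last inequality empty in the limit. The decomposition~\eqref{massive} does have an analogue for spanning trees, namely
\begin{equation}\label{naive}
\log\tau(G)=\sum_{x\in V}\E\log C_G(x,A_x),
\end{equation}
where $C_G$ is the effective conductance and $C_G(x,\emptyset):=1$. But its terms are not monotone. An endpoint of a single edge receives $0$, while an endpoint of a path on three vertices receives $-\frac16\log2$. The loss comes from wiring $x$ to vertices that are far away. We will let each set of vertices choose its most favorable wiring, within a class of wirings that is closed under sums and intersections.

\subsection{Multi-point correlations}
For a function $\sigma$ on $V$ write $\sigma(B)=\sum_{x\in B}\sigma(x)$. A \emph{charge} is a function $\sigma:V\to\Z$ with $\sigma(V)=0$. The charges supported in $A\subseteq V$ form a free abelian group $\cQ(A)$, and a \emph{lattice} is any subgroup of $\cQ(V)$. For a lattice $\Lambda$ with basis $\sigma_1,\dots,\sigma_k$ and a partition $\Pi=\{B_0,\dots,B_k\}$ of $V$, set
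$$D(\Lambda,\Pi):=\Big(\det\big[\sigma_i(B_j)\big]_{i,j=1}^k\Big)^2,$$
with $D=1$ if $k=0$. This integer does not depend on the basis. Since charges sum to zero, it does not depend on the labelling of the blocks either.

\begin{definition}[{\bf Potential of a lattice}]\label{pot}
The \emph{potential} of a lattice $\Lambda$ of rank $k$ is
\begin{equation}\label{U}
U_G(\Lambda):=\lim_{q\downarrow0}\frac{|G|}{q^k}\,\E\left[\frac{D(\Lambda,\Pi_q)\,\ind_{\{|\Pi_q|=k+1\}}}{\prod_{B\in\Pi_q}|B|}\right]
=\frac1{\tau(G)}\sum_{F}w(F)\,D(\Lambda,\Pi(F)).
\end{equation}
The sum runs over the unrooted spanning forests $F$ with $k+1$ trees, and $\Pi(F)$ is the partition into trees.
\end{definition}

The second equality is immediate from~\eqref{LEP}. If $\Lambda$ is generated by $\delta_x-\delta_y$, then $D$ is the indicator that $x$ and $y$ lie in different blocks. In that case $q|G|\,U_G(\Lambda)$ is the leading term of the pairwise RW-interaction potential of~\cite{AGMQ}. That paper observes that a block correlation normalized by the block sizes is a determinant of the Green's kernel~\cite[Lemma 1]{AGMQ}. The same holds for $U_G$, and our proof consists in using both descriptions.

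\begin{definition}[{\bf Value of a set and share of a vertex}]\label{share}
For $A\subseteq V$ and $x\in V$, let
\begin{equation}\label{fphi}
f_G(A):=\sup_{\Lambda\subseteq\cQ(A)}\big(-\log U_G(\Lambda)\big),\qquad
\varphi(G,x):=\E\big[f_G(A_x\cup\{x\})-f_G(A_x)\big],
\end{equation}
where the supremum is over lattices and the expectation is over the uniform order of $V$.
\end{definition}

Always choosing $\Lambda=\cQ(A)$ would give back~\eqref{naive}. The supremum is the only change.

\subsection{Related literature}
Lyons~\cite{L17} proved~\eqref{conj} when $G$ or $H$ is vertex-transitive. He also proved it when $H$ fractionally tiles $G$, which means that some family of copies of $H$ covers every vertex of $G$ the same number of times. The analogue of~\eqref{conj} for two infinite unimodular random graphs is the monotonicity of tree entropy~\cite{L05,L10}. In that setting the zero eigenvalue of $\Delta$ has no mass, and the obstruction above does not arise. To our knowledge the general finite case has remained open.

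Several ingredients are classical. The identity behind Lemma~\ref{green} is a form of the all minors matrix-tree theorem~\cite{C82}. The lattice $\cQ(V)$, with the inner product used below, is dual to the lattice of integral cuts~\cite{BHN}. Submodularity of the logarithmic covolume of sublattices is the basis of the reduction theory of Stuhler~\cite{St76} and Grayson~\cite{G84}, and Lemma~\ref{exchange} is a version of it with two inner products. The passage to a supremum in~\eqref{fphi} is modelled on the Dilworth truncation of a set function~\cite[Ch.~48]{Sch}. Finally, $\varphi(G,\cdot)$ is the Shapley value~\cite{Sh53} of $f_G$, and Sprumont~\cite{Sp90} observed that Shapley values of supermodular games are monotone in the set of players. What we add is the function $f_G$, for which these ideas fit together.

\subsection{Paper overview}
Section~\ref{results} contains the statements. Section~\ref{proofmain} proves the conjecture and the monotonicity of the shares. Section~\ref{proofrest} treats the equality case, the corollaries and the extension to complexes. The discussion around~\eqref{massive} and~\eqref{naive} is motivation only and is not used in the proofs.

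\subsection{Basic standard notation}
Graphs are finite and connected unless stated otherwise, and $\tau=1$ for a single vertex. Two parallel edges count as a cycle. For $\emptyset\ne A\subseteq V$, the graph $G/A$ is obtained by identifying the vertices of $A$ and deleting loops. We write $H\subseteq G$ if $H$ is a subgraph of $G$ whose weights are at most those of $G$. A graph is \emph{heavy} if its edges of weight at least $1$ contain a spanning tree. In particular, every unweighted graph is heavy. The transpose of a matrix $M$ is $M^{Tr}$.

\section{\large{Results: domination and monotone shares}}\label{results}

The first result settles the conjecture, in a weighted form.

\begin{theorem}\label{main}{\bf (Spanning trees under domination)}
If $G\succcurlyeq H$ and $G$ is heavy, then
\begin{equation}\label{mainineq}
\tau(G)^{1/|G|}\ \ge\ \tau(H)^{1/|H|}.
\end{equation}
In particular,~\eqref{conj} holds for all finite connected unweighted graphs.
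\end{theorem}

\begin{remark}{\bf (Hypothesis and exponent)}
Some condition on the weights is needed, since a single edge of weight less than $1$ dominates a single vertex. The exponent $1/|G|$ cannot be replaced by $1/(|G|-1)$: two triangles joined by a bridge dominate one triangle, and $9^{1/5}<3^{1/2}$.
\end{remark}

Theorem~\ref{main} is the average of the following pointwise statement.

\begin{theorem}\label{alloc}{\bf (Monotone division of $\log\tau$)}
The shares $\varphi(G,x)$ are finite, nonnegative and invariant under weight-preserving isomorphisms. Moreover:
\begin{itemize}
\item[\bf(a)] $\sum_{x\in V}\varphi(G,x)\ge\log\tau(G)$, with equality if $G$ is heavy.
\item[\bf(b)] If $(H,y)\preccurlyeq(G,x)$, then $\varphi(H,y)\le\varphi(G,x)$.
\end{itemize}
\end{theorem}

The shares are also sensitive enough to identify the extremal pairs.

\begin{theorem}\label{equality}{\bf (Cases of equality)}
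Let $G\succcurlyeq H$ be unweighted. Fix a coupling $(X,Y)$ as in Definition~\ref{dom}, and an embedding for each pair in its support. Equality holds in~\eqref{mainineq} if and only if, almost surely, the image of $H$ contains every cycle of $G$ through $X$.
\end{theorem}

For example, the inequality is strict whenever $G$ is $2$-connected and not isomorphic to $H$.

In Theorem~\ref{alloc} each vertex may use its own subgraph, with no compatibility between the choices. This turns local information into global lower bounds.

\begin{corollary}\label{local}{\bf (Local lower bounds)}
Let $G$ be unweighted. For each $x\in V$, let $H_x$ be a connected vertex-transitive subgraph containing $x$. Then
$$\tau(G)\ge\prod_{x\in V}\tau(H_x)^{1/|H_x|}.$$
In particular, $\tau(G)\ge\prod_{x\in V}\omega(x)^{1-2/\omega(x)}$, where $\omega(x)$ is the size of a largest clique containing $x$.
\end{corollary}

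The last bound is attained by disjoint cliques of arbitrary sizes joined by bridges. The shares also compare infinite graphs with finite ones.

\begin{corollary}\label{limit}{\bf (Local limits dominating finite graphs)}
Let unweighted graphs $G_n$, with uniform roots, converge in the local weak sense to a random rooted locally finite graph $(G,o)$. Let $H$ be a random finite unweighted graph and $Y$ a uniform vertex of $H$. If they can be coupled so that $(H,Y)\preccurlyeq(G,o)$ almost surely, then
$$\liminf_{n\to\infty}\frac{\log\tau(G_n)}{|G_n|}\ \ge\ \E\,\frac{\log\tau(H)}{|H|}.$$
\end{corollary}

When the average degrees are bounded and $G$ is infinite, the left-hand side is the tree entropy of $(G,o)$, by~\cite{L05}.

The last result is the analogue of Theorem~\ref{main} in higher dimensions. Fix $d\ge1$. Let $K$ be a finite simplicial complex whose set $V(K)$ of $(d-1)$-faces is nonempty. Let $E(K)$ be its set of $d$-faces, and $\partial:\Z^{E(K)}\to\Z^{V(K)}$ the boundary map. Define
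$$\tau_d(K):=\sum_T\big[\partial\Z^{E(K)}:\partial\Z^{T}\big]^2,$$
summing over the sets $T\subseteq E(K)$ whose boundaries form a basis of $\partial\R^{E(K)}$. If $\tilde H_{d-1}(K;\Z)=0$, this is the torsion-weighted number of simplicial spanning trees of~\cite{K83,DKM}. Write $K\succcurlyeq K'$ if uniform faces $X\in V(K)$ and $Y\in V(K')$ can be coupled so that, almost surely, some isomorphism of $K'$ onto a subcomplex of $K$ sends $Y$ to $X$.

\begin{theorem}\label{complex}{\bf (Simplicial spanning trees)}
If $K\succcurlyeq K'$, then $\tau_d(K)^{1/|V(K)|}\ge\tau_d(K')^{1/|V(K')|}$.
\end{theorem}

\begin{remark}{\bf (Return probabilities)}
Lyons~\cite{L17} also asks whether domination orders the averaged return probabilities of the continuous-time random walk. Our argument is tied to determinants and does not answer that question.
\end{remark}

\section{Proofs of Theorems~\ref{main} and~\ref{alloc}: monotone shares}\label{proofmain}

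\subsection*{The potential as a Green determinant}
Orient the edges arbitrarily. For $\theta:E\to\R$, let $\partial\theta(x)$ be the net flow of $\theta$ out of $x$. For $\sigma:V\to\R$ with $\sigma(V)=0$, set
\begin{equation}\label{norm}
\|\sigma\|_G^2:=\min\Big\{\sum_{e\in E}\frac{\theta(e)^2}{w(e)}\ :\ \partial\theta=\sigma\Big\}.
\end{equation}
If $H\subseteq G$, a flow on $H$ is also a flow on $G$, with no larger energy. Hence
\begin{equation}\label{rayleigh}
\|\sigma\|_G\le\|\sigma\|_H\qquad\text{for all $\sigma$ of sum zero supported in }V(H).
\end{equation}

\begin{lemma}[Gram representation]\label{green}
The norm~\eqref{norm} comes from an inner product $\langle\cdot,\cdot\rangle_G$. For every lattice $\Lambda$ with basis $\sigma_1,\dots,\sigma_k$,
$$U_G(\Lambda)=\det\big[\langle\sigma_i,\sigma_j\rangle_G\big]_{i,j=1}^k>0.$$
\end{lemma}

\begin{proof}
Fix $o\in V$, put $r=|G|-1$, and identify functions of sum zero with their restrictions to $V\setminus\{o\}$. Let $J$ be the $r\times|E|$ matrix of $\partial$, which has rank $r$. Let $W$ be the diagonal matrix of weights and $L=JWJ^{Tr}$. The flow $\theta=WJ^{Tr}L^{-1}\sigma$ satisfies $J\theta=\sigma$ and is orthogonal to $\ker J$ for the energy form. It is therefore the minimizer in~\eqref{norm}, and $\|\sigma\|_G^2=\sigma^{Tr}L^{-1}\sigma$.

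Let $M$ be the $r\times k$ matrix with columns $\sigma_1,\dots,\sigma_k$. We have
$$\det(L+tMM^{Tr})=\det L\cdot\det(I+tM^{Tr}L^{-1}M).$$
Expand the left-hand side by the Cauchy--Binet formula and compare the coefficients of $t^k$. This gives
\begin{equation}\label{CB}
\det L\cdot\det(M^{Tr}L^{-1}M)=\sum_{F\subseteq E,\ |F|=r-k}w(F)\,\det(J_F\,|\,M)^2,
\end{equation}
where $J_F$ consists of the columns of $J$ indexed by $F$.

If $F$ contains a cycle, these columns are dependent and the term vanishes. Otherwise $F$ is a spanning forest with $k+1$ trees, say with vertex sets $B_0\ni o$ and $B_1,\dots,B_k$. For each $j\ge1$, pick $o_j\in B_j$ and add to row $o_j$ all other rows indexed by $B_j$. That row becomes
$$\big(0\,|\,\sigma_1(B_j),\dots,\sigma_k(B_j)\big).$$
The remaining rows of $J_F$ form the incidence matrix of $F$ with one vertex deleted from each tree. Removing leaves one at a time shows that this square matrix has determinant $\pm1$. Thus $\det(J_F\,|\,M)^2=D(\Lambda,\Pi(F))$.

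The case $k=0$ gives $\det L=\tau(G)$, and~\eqref{CB} becomes the claimed identity. A Gram determinant of independent vectors is positive.
\end{proof}

\subsection*{Integrality and connected sets}
The next lemma uses the description of $U_G$ by blocks. It shows that the supremum in~\eqref{fphi} gains nothing on a connected set.

\begin{lemma}[Value of a connected set]\label{connected}
The function $f_G$ is finite and increasing, and $f_G(A)=0$ when $|A|\le1$. For $A\neq\emptyset$,
\begin{equation}\label{fconn}
f_G(A)\ \ge\ \log\frac{\tau(G)}{\tau(G/A)}.
\end{equation}
Equality holds if $A$ is the vertex set of a tree in $G$ whose edges have weight at least $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{green}, the sum in~\eqref{U} is positive. Since $D$ takes nonnegative integer values, this sum is at least the smallest weight of a forest in $G$. So $f_G$ is finite. It is increasing because $\cQ(A)$ is. If $|A|\le1$, then $\cQ(A)=\{0\}$, and $U_G(\{0\})=1$.

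Let $\cF_A$ be the set of spanning forests in which every tree contains exactly one vertex of $A$. Their total weight is $\tau(G/A)$. Fix $a_0\in A$. The charges $\delta_a-\delta_{a_0}$, for $a\in A\setminus\{a_0\}$, form a basis of $\cQ(A)$. Consider a forest $F$ with $|A|$ trees. If $F\in\cF_A$, label the block of $a_0$ as $B_0$. The matrix $[\sigma_i(B_j)]$ is then a permutation matrix, so $D(\cQ(A),\Pi(F))=1$. If $F\notin\cF_A$, some block misses $A$. Labelling it $B_1$ gives a zero column, so $D(\cQ(A),\Pi(F))=0$. Therefore $\tau(G)\,U_G(\cQ(A))=\tau(G/A)$, which proves~\eqref{fconn}.

Now let $T$ be a tree as in the statement, and let $\Lambda\subseteq\cQ(A)$ have rank $k$. Lemma~\ref{green}, applied to the graph $T$, gives $U_T(\Lambda)>0$. So $T$ has a spanning forest $F_0$ with $k+1$ trees such that $D(\Lambda,\Pi(F_0))\ge1$.

For $F\in\cF_A$, the union $F\cup F_0$ is a spanning forest of $G$ with $k+1$ trees. Its blocks meet $A$ in the blocks of $F_0$. The charges in $\Lambda$ vanish outside $A$, so $D(\Lambda,\Pi(F\cup F_0))\ge1$. No edge of $F$ has both endpoints in $A$. Hence different choices of $F$ give different unions, and $w(F\cup F_0)=w(F)w(F_0)\ge w(F)$. Keeping only these terms in~\eqref{U}, we get $\tau(G)\,U_G(\Lambda)\ge\tau(G/A)$. This is the reverse of~\eqref{fconn}.
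\end{proof}

\subsection*{The exchange inequality}
We now use the description of $U_G$ by the Green's kernel.

\begin{lemma}[Exchange between two graphs]\label{exchange}
Let $H\subseteq G$, $A\subseteq V(G)$ and $B\subseteq V(H)$. Then
\begin{equation}\label{exch}
f_G(A\cup B)+f_H(A\cap B)\ \ge\ f_G(A)+f_H(B).
\end{equation}
\end{lemma}

\begin{proof}
Call a lattice $\Lambda$ \emph{saturated} if it equals $\bar\Lambda:=\cQ(V(G))\cap\operatorname{span}_\R\Lambda$. If $\Lambda\subseteq\cQ(A)$, then $\bar\Lambda\subseteq\cQ(A)$, and Lemma~\ref{green} gives
$$U_G(\Lambda)=[\bar\Lambda:\Lambda]^2\,U_G(\bar\Lambda)\ge U_G(\bar\Lambda).$$
So the supremum defining $f_G(A)$ may be restricted to saturated lattices.

Take a saturated lattice $\Lambda\subseteq\cQ(A)$ and any lattice $\Gamma\subseteq\cQ(B)$. Then $\Lambda+\Gamma\subseteq\cQ(A\cup B)$ and $\Lambda\cap\Gamma\subseteq\cQ(A\cap B)$. It is therefore enough to prove
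\begin{equation}\label{twometric}
\frac{U_G(\Lambda+\Gamma)}{U_G(\Lambda)}\ \le\ \frac{U_H(\Gamma)}{U_H(\Lambda\cap\Gamma)},
\end{equation}
since~\eqref{exch} follows by taking logarithms and then suprema over $\Lambda$ and $\Gamma$.

The group $\Gamma/(\Lambda\cap\Gamma)\cong(\Lambda+\Gamma)/\Lambda$ is finitely generated. It is torsion-free because $\Lambda$ is saturated, and so it is free. Choose $\gamma_1,\dots,\gamma_m\in\Gamma$ whose classes form a basis of it. Appending these vectors to a basis of $\Lambda\cap\Gamma$ gives a basis of $\Gamma$. Appending them to a basis of $\Lambda$ gives a basis of $\Lambda+\Gamma$. Let
$$S_j:=\operatorname{span}_\R(\Lambda\cap\Gamma,\gamma_1,\dots,\gamma_{j-1}),\qquad
S'_j:=\operatorname{span}_\R(\Lambda,\gamma_1,\dots,\gamma_{j-1}).$$
Appending a vector to a list multiplies the Gram determinant by the squared distance from that vector to the span of the list. By Lemma~\ref{green}, the two sides of~\eqref{twometric} are thus
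$$\prod_{j=1}^m\dist_G(\gamma_j,S'_j)^2\qquad\text{and}\qquad\prod_{j=1}^m\dist_H(\gamma_j,S_j)^2,$$
with distances measured in $\|\cdot\|_G$ and $\|\cdot\|_H$ respectively. We have $S_j\subseteq S_j'$. Moreover, $\gamma_j$ and all elements of $S_j$ are supported in $V(H)$, so~\eqref{rayleigh} applies to their differences. Hence
$$\dist_G(\gamma_j,S'_j)\le\dist_G(\gamma_j,S_j)\le\dist_H(\gamma_j,S_j),$$
and~\eqref{twometric} follows.
\end{proof}

\begin{remark}{\bf (Why general charges are needed)}
Wiring some groups of vertices corresponds to a lattice generated by dipoles $\delta_a-\delta_b$. Such lattices are not closed under intersection. The lattices generated by $\{\delta_a-\delta_b,\delta_c-\delta_d\}$ and by $\{\delta_b-\delta_c,\delta_d-\delta_a\}$ meet in the multiples of $\delta_a-\delta_b+\delta_c-\delta_d$.
\end{remark}

\subsection*{Proof of Theorem~\ref{alloc}}
Invariance is clear from the definition. Finiteness and nonnegativity follow from Lemma~\ref{connected}.

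For each order of $V$, the increments in~\eqref{fphi} telescope. Hence $\sum_x\varphi(G,x)=f_G(V)$. Part~{\bf(a)} is now Lemma~\ref{connected} with $A=V$, because $\tau(G/V)=1$.

For~{\bf(b)}, identify $H$ with its image, so that $H\subseteq G$ and $y=x$. Let $A\subseteq V(G)\setminus\{x\}$ and $A'=A\cap V(H)$. Lemma~\ref{exchange} with $B=A'\cup\{x\}$ gives
\begin{equation}\label{marginal}
f_G(A\cup\{x\})-f_G(A)\ \ge\ f_H(A'\cup\{x\})-f_H(A').
\end{equation}
A uniform order of $V(G)$ induces a uniform order of $V(H)$, in which the set of predecessors of $x$ is $A_x\cap V(H)$. Taking $A=A_x$ in~\eqref{marginal} and averaging, we obtain $\varphi(G,x)\ge\varphi(H,x)$.
\qed

\subsection*{Proof of Theorem~\ref{main}}
Let $(X,Y)$ be a coupling as in Definition~\ref{dom}. By Theorem~\ref{alloc},
\begin{equation}\label{average}
\frac{\log\tau(G)}{|G|}=\E\,\varphi(G,X)\ \ge\ \E\,\varphi(H,Y)\ \ge\ \frac{\log\tau(H)}{|H|}.
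\end{equation}
\qed

\section{Proofs for the equality case and the extensions}\label{proofrest}

\subsection{Proof of Theorem~\ref{equality}}
All graphs in this subsection are unweighted. We recall two standard facts on electrical networks, see~\cite[Ch.~2 and~4]{LP}. For $A\neq\emptyset$ and $x\notin A$,
\begin{equation}\label{kirchhoff}
\frac{\tau(G/A)}{\tau(G/(A\cup\{x\}))}=C_G(x,A)=\min\big\{\cE_G(u):u(x)=1,\ u|_A=0\big\},
\end{equation}
where $\cE_G(u)=\sum_{ab\in E}(u(a)-u(b))^2$. The minimizer $u(z)$ is the probability that the random walk from $z$ hits $x$ before $A$. In particular, $u(z)>0$ whenever $z$ is joined to $x$ by a path avoiding $A$.

If both $A$ and $A\cup\{x\}$ induce connected subgraphs, then Lemma~\ref{connected} and~\eqref{kirchhoff} give
\begin{equation}\label{margconn}
f_G(A\cup\{x\})-f_G(A)=\log C_G(x,A).
\end{equation}

\begin{lemma}[Strict monotonicity]\label{strict}
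Let $H\subseteq G$ and $x\in V(H)$. If some cycle of $G$ through $x$ is not contained in $H$, then $\varphi(G,x)>\varphi(H,x)$.
\end{lemma}

\begin{proof}
Every subset of $V(G)\setminus\{x\}$ equals $A_x$ with positive probability. So it suffices to find one set $A$ for which~\eqref{marginal} is strict. Write the cycle as $x=x_0,x_1,\dots,x_\ell=x$, where the edge $e_i$ joins $x_{i-1}$ to $x_i$. Let $i$ be the first index with $e_i\notin E(H)$.

Suppose first that $i=1$ and $x_1\notin V(H)$. Take $A=\{x_1\}$. Then $A'=\emptyset$, and the right-hand side of~\eqref{marginal} is $0$. By~\eqref{margconn}, the left-hand side is $\log C_G(x,A)$. This is positive, since the cycle alone has conductance $1+1/(\ell-1)$ between $x$ and $x_1$.

In the remaining cases, choose a set $A\subseteq V(H)\setminus\{x\}$ and a vertex $z$ as follows.
\begin{itemize}
\item If $i=1$ and $x_1\in V(H)$, take a self-avoiding path in $H$ from $x_1$ to $x$. Let $A$ be the set of its vertices other than $x$, and let $z=x$.
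\item If $i\ge2$, let $A=\{x_1,\dots,x_{i-1}\}$ and $z=x_i$.
\end{itemize}
In both cases $A$ and $A\cup\{x\}$ are connected in $H$, and the edge $e_i$ joins $A$ to $z$. Also, $z$ either equals $x$ or is joined to $x$ by the rest of the cycle, which avoids $A$. The minimizer $u$ of~\eqref{kirchhoff} in $G$ therefore has $u(z)>0$. Since $e_i\notin E(H)$,
$$C_G(x,A)=\cE_G(u)\ge\cE_H\big(u|_{V(H)}\big)+u(z)^2>C_H(x,A).$$
Applying~\eqref{margconn} in both graphs shows that~\eqref{marginal} is strict.
\end{proof}

Suppose that equality holds in~\eqref{mainineq}. Then~\eqref{average} and Theorem~\ref{alloc}{\bf(b)} force $\varphi(G,X)=\varphi(H,Y)$ almost surely. By Lemma~\ref{strict}, the image of $H$ almost surely contains every cycle through $X$.

For the converse, decompose $G$ into its biconnected components, counting each bridge as a component. Set
$$\psi(G,x):=\sum_{C\ni x}\frac{\log\tau(C)}{|C|},$$
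where the sum is over the components $C$ containing $x$. The number of spanning trees is multiplicative over biconnected components, so $\sum_x\psi(G,x)=\log\tau(G)$. Bridges contribute zero. In any other component, each vertex and each edge lie on a common cycle, and every cycle of $G$ lies in one component. The non-bridge components containing $x$ are therefore the biconnected components of the union of all cycles through $x$. So $\psi(G,x)$ is determined by this union, rooted at $x$.

If the image of $H$ almost surely contains every cycle through $X$, it follows that $\psi(G,X)=\psi(H,Y)$ almost surely. Taking expectations gives equality in~\eqref{mainineq}.
\qed

\subsection{Proof of Corollary~\ref{local}}
By invariance and Theorem~\ref{alloc}{\bf(a)}, every vertex of $H_x$ has share $\log\tau(H_x)/|H_x|$ in $H_x$. Hence
$$\log\tau(G)=\sum_{x\in V}\varphi(G,x)\ge\sum_{x\in V}\varphi(H_x,x)=\sum_{x\in V}\frac{\log\tau(H_x)}{|H_x|}.$$
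The bound for cliques follows from Cayley's formula $\tau(K_m)=m^{m-2}$.
\qed

\subsection{Proof of Corollary~\ref{limit}}
For $R\ge1$, let $\varphi_R(G,x)$ be the minimum of $R$ and the share of $x$ in the ball of radius $R$ around $x$. This is a bounded function of that rooted ball. If $X_n$ is a uniform vertex of $G_n$, then Theorem~\ref{alloc} and local convergence give
$$\frac{\log\tau(G_n)}{|G_n|}\ge\E\,\varphi_R(G_n,X_n)\longrightarrow\E\,\varphi_R(G,o).$$
By Theorem~\ref{alloc}{\bf(b)}, $\varphi_R(G,o)$ increases with $R$. Its limit is at least $\varphi(H,Y)$, because the image of $H$ lies in some ball around $o$. We conclude by monotone convergence, since $\E\,\varphi(H,Y)=\E[\log\tau(H)/|H|]$.
\qed

\subsection{Proof of Theorem~\ref{complex}}
For $A\subseteq V(K)$, let $\cQ_K(A)$ be the group of elements of $\partial\Z^{E(K)}$ supported in $A$. On $\partial\R^{E(K)}$, define $\|\cdot\|_K$ by~\eqref{norm} with unit weights. For a subgroup $\Lambda\subseteq\partial\Z^{E(K)}$, let $U_K(\Lambda)$ be the Gram determinant of a basis of $\Lambda$. Define $f_K$ and $\varphi(K,\cdot)$ by~\eqref{fphi}, with $\cQ_K$ in place of $\cQ$. Reversing the orientation of a face changes the sign of one coordinate, and does not affect $f_K$ or $\varphi$.

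We first show that $f_K(V(K))=\log\tau_d(K)$. Choose a basis of the free abelian group $\partial\Z^{E(K)}$, and let $r$ be its rank. If $r=0$, both sides vanish. Otherwise, let $J$ be the $r\times|E(K)|$ integer matrix of $\partial$ in this basis, and put $L=JJ^{Tr}$. For a set $T$ of $r$ faces, $|\det J_T|$ is the index $[\partial\Z^{E(K)}:\partial\Z^T]$ when this index is finite, and is zero otherwise. So $\det L=\tau_d(K)$ by the Cauchy--Binet formula.

As in Lemma~\ref{green}, in these coordinates $\|\sigma\|_K^2=\sigma^{Tr}L^{-1}\sigma$, and~\eqref{CB} holds with unit weights. It shows that $\tau_d(K)\,U_K(\Lambda)$ is a positive integer for every $\Lambda$. This integer equals $1$ for $\Lambda=\partial\Z^{E(K)}$. Hence $f_K$ is finite and $f_K(V(K))=\log\tau_d(K)$. By telescoping,
$$\sum_{x\in V(K)}\varphi(K,x)=\log\tau_d(K).$$

Next, let $K'$ be a subcomplex of $K$. Extending chains by zero gives $\partial\Z^{E(K')}\subseteq\partial\Z^{E(K)}$, and $\|\cdot\|_K\le\|\cdot\|_{K'}$ on $\partial\R^{E(K')}$. For $\Lambda\subseteq\cQ_K(A)$ and $\Gamma\subseteq\cQ_{K'}(B)$ we have
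$$\Lambda+\Gamma\subseteq\cQ_K(A\cup B),\qquad\Lambda\cap\Gamma\subseteq\cQ_{K'}(A\cap B).$$
Saturating $\Lambda$ inside $\partial\Z^{E(K)}$ keeps it in $\cQ_K(A)$. These are the only properties used in the proof of Lemma~\ref{exchange}. So~\eqref{exch} and~\eqref{marginal} hold with $K$ and $K'$ in place of $G$ and $H$. Averaging over the order gives $\varphi(K,x)\ge\varphi(K',x)$ for every $x\in V(K')$. Averaging over the coupling, as in~\eqref{average}, completes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{AG} L.~Avena and A.~Gaudilli\`ere, \emph{Two applications of random spanning forests}, J. Theoret. Probab. 31 (2018), 1975--2004.

\bibitem{AGMQ} L.~Avena, A.~Gaudilli\`ere, P.~Milanesi and M.~Quattropani, \emph{Loop-erased partitioning of a graph: mean-field analysis}, arXiv:1906.03858.

\bibitem{BHN} R.~Bacher, P.~de la Harpe and T.~Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France 125 (1997), 167--198.

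\bibitem{C82} S.~Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods 3 (1982), 319--329.

\bibitem{DKM} A.~M. Duval, C.~J. Klivans and J.~L. Martin, \emph{Simplicial matrix-tree theorems}, Trans. Amer. Math. Soc. 361 (2009), 6073--6114.

\bibitem{G84} D.~R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984), 600--634.

\bibitem{K83} G.~Kalai, \emph{Enumeration of $\mathbb Q$-acyclic simplicial complexes}, Israel J. Math. 45 (1983), 337--351.

\bibitem{L05} R.~Lyons, \emph{Asymptotic enumeration of spanning trees}, Combin. Probab. Comput. 14 (2005), 491--522.

\bibitem{L10} R.~Lyons, \emph{Identities and inequalities for tree entropy}, Combin. Probab. Comput. 19 (2010), 303--313.

\bibitem{L17} R.~Lyons, \emph{Comparing graphs of different sizes}, Combin. Probab. Comput. 26 (2017), 681--696.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

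\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Sh53} L.~S. Shapley, \emph{A value for $n$-person games}, in Contributions to the Theory of Games II, Princeton University Press, 1953, 307--317.

\bibitem{Sp90} Y.~Sprumont, \emph{Population monotonic allocation schemes for cooperative games with transferable utility}, Games Econom. Behav. 2 (1990), 378--394.

\bibitem{St76} U.~Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. 27 (1976), 604--610.

\bibitem{W96} D.~B. Wilson, \emph{Generating random spanning trees more quickly than the cover time}, Proc. 28th ACM Symposium on Theory of Computing (1996), 296--303.

\end{thebibliography}

\end{document}
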